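# A short proof of the Catsigeras–Cerminara–Enrich theorem on Pesin's formula for $C^1$ Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $C^1$ Anosov diffeomorphism, the invariant measures satisfying Pesin's entropy formula form the closed convex hull of the ergodic weak pseudo-physical measures. We give a short, self-contained proof of this theorem and of the accompanying decay-rate formula. It consists of an induction on volumes, a relative entropy inequality, and a separating linear functional. It uses no invariant manifolds, Markov partitions or large deviation theorems. It needs neither the upper semicontinuity nor the affinity of entropy.

## 1. The theorem

Let $f$ be a $C^1$ Anosov diffeomorphism of a compact connected Riemannian manifold $M$ without boundary, with normalized volume $m$. As in [4], this means that there are a continuous invariant splitting $TM=E\oplus F$ and a constant $\lambda<1$ such that, in a suitable metric,
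$$\|Df|_E\|\le\lambda,\qquad \|Df^{-1}|_F\|\le\lambda .$$
We work in that metric. Changing the metric changes $m$ by a bounded factor, which affects nothing below. Transitivity is not assumed.

Put $\psi=\log|\det Df|_F|$ and $S_ng=\sum_{j=0}^{n-1}g\circ f^j$. For an invariant probability $\mu$, set
$$\Delta(\mu)=\int\psi\,d\mu-h_\mu(f).$$
By Oseledets' theorem, $\int\psi\,d\mu$ is the integral of the sum of the positive Lyapunov exponents. So **Pesin's formula** is the equation $\Delta(\mu)=0$.

Let $\mathcal M$ be the weak\* compact space of Borel probabilities on $M$, with a compatible metric $d^*$. Define
$$\sigma_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx},\qquad A_{\delta,n}(\nu)=\{x: d^*(\sigma_n(x),\nu)<\delta\},$$
$$R(\nu)=-\lim_{\delta\to0}\ \limsup_{n\to\infty}\frac1n\log m(A_{\delta,n}(\nu))\in[0,\infty].$$
A measure $\nu$ is **weak pseudo-physical** if this $\limsup$ vanishes for every $\delta>0$, that is, if $R(\nu)=0$. Let $\mathcal P$ be the set of these measures and $\mathcal P_{\rm erg}$ the set of its ergodic members.

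The function $R$ depends only on the topology of $\mathcal M$, so we may take
$$d^*(\nu,\nu')=\sup\Big\{\int g\,d\nu-\int g\,d\nu' : g\text{ is 1-Lipschitz}\Big\}.$$

**Theorem** (Catsigeras, Cerminara and Enrich [4, Theorems 2 and 3]).

**(A)** *Every measure in $\mathcal P$ is invariant and satisfies Pesin's formula, and $\mathcal P_{\rm erg}\neq\emptyset$.*

**(B)** *For an invariant probability $\mu$, the following are equivalent:*

1. *$\mu$ satisfies Pesin's formula;*
2. *almost every ergodic component of $\mu$ lies in $\mathcal P$;*
3. *$\mu$ lies in the closed convex hull of $\mathcal P_{\rm erg}$;*
4. *$\mu$ lies in the closed convex hull of $\mathcal P$.*

**(C)** *If $\mu$ is ergodic, then $R(\mu)=\Delta(\mu)$.*

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [4] imports from [3] the inequality $R\ge\Delta$ and a construction of $C^1$ pseudo-unstable foliations. It combines these with Markov partitions, Ruelle's inequality, and the integral formula for entropy over the ergodic decomposition. Araujo and Santos [1] proved the analogous theorem for expanding maps.

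The shortest route I know through the existing literature has three stages.

- The Bowen–Ruelle volume lemma, in its $C^1$ form (see [5, 8]), shows that $m$ is a weak Gibbs measure for $-\psi$.
- The large deviation bounds of Pfister and Sullivan [6, 7], in the tradition of Young [10], then apply. Their lower bound concerns ergodic measures. Their upper bound is a supremum of $-\Delta$ over a set of invariant measures.
- Two further theorems finish the argument. Upper semicontinuity of entropy localizes the upper bound and shows that $\{\Delta=0\}$ is closed. Jacobs' formula $h_\mu=\int h_{\mu_x}\,d\mu$ handles non-ergodic measures.

**What is new.** The contribution is the proof. We replace the two large deviation bounds by two directly proved inequalities, chosen so that the third stage disappears.

- Proposition 2 is a lower bound that starts from *any* invariant measure. When $\Delta(\mu)=0$, it places the ergodic components of $\mu$ in $\mathcal P$ without considering their entropies. It involves no count of typical orbits, and hence no Katok or Shannon–McMillan–Breiman type theorem.
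- Proposition 3 bounds $R$ below by a *continuous linear* functional. Such a bound passes to the closed convex hull automatically. Its proof constructs no limit measure.

We also prove the volume lemma in full, by an induction on Lipschitz graphs.

The individual devices are classical. Section 3 uses Hadamard's graph transform. Section 4 adapts the partition argument in Bowen's uniqueness proof [2], in the form of the relative entropy inequality familiar from large deviations. Section 5 uses Shannon's Markov approximation, and is an explicit instance of the duality between entropy and pressure.

**Tools.** The proof uses the definition of entropy and the following textbook facts (see [9]).

- **(F1)** If $\mu$ is invariant, then for $\mu$-a.e. $x$ the measures $\sigma_n(x)$ converge to an ergodic measure $\mu_x$, the ergodic component, and $\mu=\int\mu_x\,d\mu$. If $\mu$ is ergodic, then $\mu_x=\mu$ a.e.
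- **(F2)** $h_\mu(f^n)=n\,h_\mu(f)$ for $n\ge1$.
- **(F3)** (Kolmogorov–Sinai.) Let $T$ be a homeomorphism of a compact metric space preserving $\mu$, and let $\zeta$ be a finite Borel partition. If distinct points have distinct two-sided $\zeta$-itineraries, then $h_\mu(T)\le H_\mu(\zeta):=-\sum_{C\in\zeta}\mu(C)\log\mu(C)$.

## 3. The volume of Bowen balls

Put $d_n(x,y)=\max_{0\le j\le n}d(f^jx,f^jy)$ and $B_n(x,r)=\{y:d_n(x,y)<r\}$. Note that $d^*(\sigma_n(x),\sigma_n(y))\le d_n(x,y)$.

**Lemma 1.**

*(a) There is $r_0>0$ such that $d(f^jx,f^jy)<r_0$ for all $j\in\mathbb Z$ implies $x=y$.*

*(b) Let $\varepsilon>0$. For every sufficiently small $r>0$ and all $n\ge n_0(\varepsilon,r)$,*
$$\big|\log m(B_n(x,r))+S_n\psi(y)\big|\le n\varepsilon\qquad\text{whenever } d_n(x,y)<2r. \tag{1}$$

**Proof.** Write vectors of $T_xM$ as $(s,u)\in E_x\times F_x$, with norm $\max(|s|,|u|)$. Let $Q_x=E_x(\rho)\times F_x(\rho)$ be the closed ball of radius $\rho$. Use the charts $\kappa_x=\exp_x$ and put $f_x=\kappa_{fx}^{-1}\circ f\circ\kappa_x$.

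(If the metric is not smooth, cover $M$ by finitely many compact sets, each inside the domain of a $C^1$ chart $\phi$. Then use $\kappa_x(v)=\phi^{-1}(\phi(x)+D_x\phi\,v)$, for one of these sets containing $x$.)

Fix $0<\eta<1-\lambda$ with $(1-\eta)^{-\dim F}\le e^{\varepsilon/3}$. By uniform continuity of $Df$, for all small $\rho$ and all $x$,
$$f_x-D_xf\ \text{ vanishes at $0$ and is $\eta$-Lipschitz on }Q_x. \tag{2}$$

(a) Suppose that $f^jy$ has coordinates $(s_j,u_j)\in Q_{f^jx}$ for all $j\in\mathbb Z$, and let $t$ be the supremum of their norms. By (2), $|s_{j+1}|\le\lambda t+\eta t$ and $|u_j|\le\lambda(t+\eta t)$. Hence $t\le(\lambda+\eta)t$, so $t=0$.

(b) Put $Q_x^0=Q_x$ and $Q_x^{n+1}=\{v\in Q_x: f_xv\in Q^n_{fx}\}$. For a 1-Lipschitz map $\gamma:F_x(\rho)\to E_x(\rho)$, consider the slice
$$V_n(x,\gamma)=\{u\in F_x(\rho):(\gamma(u),u)\in Q^n_x\}.$$
We claim that for all $x$ and $\gamma$,
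$$\Big|\log\frac{\operatorname{vol}V_n(x,\gamma)}{\operatorname{vol}F_x(\rho)}+S_n\psi(x)\Big|\le \frac{n\varepsilon}3. \tag{3}$$

This is trivial for $n=0$. For the inductive step, put $L=D_xf|_F$ and write
$$f_x(\gamma(u),u)=\big(a(u),\,L(u+b(u))\big).$$
By (2), $a$ is 1-Lipschitz with $|a|\le\rho$, and $b$ is $\eta$-Lipschitz with $|b|\le\eta\rho$.

For $w\in F_{fx}(\rho)$, the map $u\mapsto L^{-1}w-b(u)$ is a contraction of $F_x(\rho)$ into itself. Its fixed point $\theta(w)$ is the unique solution of $L(u+b(u))=w$. The map $\theta$ has Lipschitz constant at most $\lambda/(1-\eta)<1$. So $\gamma'=a\circ\theta$ is a 1-Lipschitz map $F_{fx}(\rho)\to E_{fx}(\rho)$, and by construction
$$(\mathrm{id}+b)\big(V_{n+1}(x,\gamma)\big)=L^{-1}V_n(fx,\gamma').$$
The map $L^{-1}$ multiplies volumes by $e^{-\psi(x)}$. The map $\mathrm{id}+b$ multiplies distances by factors in $[1-\eta,1+\eta]$, hence volumes by factors in $[e^{-\varepsilon/3},e^{\varepsilon/3}]$. This proves (3).

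Apply (3) to the constant maps $\gamma\equiv s$ and integrate over $s\in E_x(\rho)$. By Fubini's theorem, $\operatorname{vol}Q_x^n/\operatorname{vol}Q_x$ equals $e^{-S_n\psi(x)}$ up to a factor of at most $e^{n\varepsilon/3}$.

The charts are uniformly bi-Lipschitz near $0$, so they change volumes by bounded factors. Moreover, for a fixed $c>1$ and all small $r$, the ball $B_n(x,r)$ lies between the sets $\kappa_x(Q^n_x)$ defined with $\rho=r/c$ and with $\rho=cr$. Therefore
$$|\log m(B_n(x,r))+S_n\psi(x)|\le n\varepsilon/3+K(r),$$
with $K(r)$ independent of $x$ and $n$. To obtain (1), take $r$ so small that $d(z,z')<2r$ implies $|\psi(z)-\psi(z')|\le\varepsilon/3$, and take $n\ge3K(r)/\varepsilon$. ∎

## 4. A lower bound from any invariant measure

For an invariant probability $\mu$, let $\tau_\mu$ be the distribution of $x\mapsto\mu_x$ under $\mu$. It is a probability measure on $\mathcal M$.

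**Proposition 2.** *Let $\mu$ be invariant. Then $\Delta(\mu)\ge0$. If the open ball of radius $\delta$ about $\nu\in\mathcal M$ has $\tau_\mu$-measure $\beta>0$, then*
$$\liminf_{n\to\infty}\frac1n\log m(A_{2\delta,n}(\nu))\ge-\frac{\Delta(\mu)}{\beta}.$$

**Proof.** Fix $\varepsilon,\delta>0$. Take $r$ as in Lemma 1(b) with $4r<\min(r_0,\delta)$, and let $n$ be large.

Choose a maximal set $\{x_i\}$ whose points are at mutual $d_n$-distance at least $2r$. It is finite by compactness. Assign each point of $M$ to the $d_n$-nearest $x_i$, breaking ties by index. This gives a Borel partition $\zeta=\{C_i\}$ with
$$B_n(x_i,r)\subset C_i\subset B_n(x_i,2r).$$

Two points with the same $\zeta$-itinerary under $f^n$ have $f$-orbits that stay $4r$-close, so they coincide by Lemma 1(a). By (F2) and (F3), $n\,h_\mu(f)\le H_\mu(\zeta)$.

By (1), $-\log m(C_i)\le S_n\psi(y)+n\varepsilon$ for every $y\in C_i$. Integrating against $\mu$ and subtracting $H_\mu(\zeta)$ gives
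$$D:=\sum_i\mu(C_i)\log\frac{\mu(C_i)}{m(C_i)}\le n\big(\Delta(\mu)+\varepsilon\big). \tag{4}$$
Jensen's inequality gives $D\ge0$. Since $\varepsilon$ is arbitrary, $\Delta(\mu)\ge0$.

Let $W_n$ be the union of the cells that meet $A_{\delta,n}(\nu)$. Since $4r<\delta$,
$$A_{\delta,n}(\nu)\subset W_n\subset A_{2\delta,n}(\nu).$$
By (F1) and Fatou's lemma, $\liminf_n\mu(W_n)\ge\beta$. Apply Jensen's inequality for $t\log t$ separately to the cells inside and outside $W_n$. Reading terms of zero $\mu$-measure as $0$, we get
$$D\ \ge\ \mu(W_n)\log\frac{\mu(W_n)}{m(W_n)}+\mu(W_n^c)\log\frac{\mu(W_n^c)}{m(W_n^c)}\ \ge\ \mu(W_n)\log\frac1{m(W_n)}-\log2 .$$
Together with (4), this yields
$$\liminf_{n\to\infty}\frac1n\log m(A_{2\delta,n}(\nu))\ge-\frac{\Delta(\mu)+\varepsilon}{\beta}.$$
Let $\varepsilon\to0$. ∎

## 5. A linear functional below the rate

**Proposition 3.** *Let $\mu$ be invariant and $\varepsilon>0$. There is a continuous function $g:M\to\mathbb R$ such that*
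$$\int g\,d\mu\ge\Delta(\mu)-4\varepsilon\qquad\text{and}\qquad\int g\,d\nu\le R(\nu)\quad\text{for all }\nu\in\mathcal M.$$

**Proof.** Take $r$ as in Lemma 1(b). About any point, all but countably many spheres are $\mu$-null. So we can cover $M$ by finitely many balls of radius less than $r/2$ with null boundaries. Making them disjoint gives a partition $\xi$ into $N$ sets of diameter less than $r$ with $\mu$-null boundaries. Write $\xi(x)$ for the cell containing $x$.

The conditional entropies $H_\mu(\xi\mid f^{-1}\xi\vee\dots\vee f^{-k}\xi)$ are the increments of the sequence $H_\mu(\xi\vee\dots\vee f^{-k}\xi)$. Their averages therefore tend to $h_\mu(f,\xi)\le h_\mu(f)$. Fix $k\ge1$ for which this conditional entropy is at most $h_\mu(f)+\varepsilon$.

For cells $a_0,\dots,a_k$, let $p(a_0\mid a_1,\dots,a_k)$ be the $\mu$-probability that $x\in a_0$, given that $f^jx\in a_j$ for $1\le j\le k$. If the condition has measure zero, set $p=1/N$. Put
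$$q=e^{-\varepsilon}p+\frac{1-e^{-\varepsilon}}N,\qquad I(x)=-\log q\big(\xi(x)\mid\xi(fx),\dots,\xi(f^kx)\big).$$
Then $q$ is positive and sums to $1$ over its first argument. Since $q\ge e^{-\varepsilon}p$, we have $\int I\,d\mu\le h_\mu(f)+2\varepsilon$. The function
$$G=\psi-I-\varepsilon$$
is bounded, is continuous at $\mu$-almost every point, and satisfies $\int G\,d\mu\ge\Delta(\mu)-3\varepsilon$.

Let $n$ be large, and consider a nonempty cylinder $C=\bigcap_{j=0}^{n+k-1}f^{-j}a_j$. It lies in $B_n(x,r)$ for any $x\in C$, so (1) gives $\int_Ce^{S_n\psi-n\varepsilon}dm\le1$. Since $S_nI$ is constant on each cylinder,
$$\int e^{S_nG}\,dm\ \le\sum_{a_0,\dots,a_{n+k-1}}\ \prod_{j=0}^{n-1}q(a_j\mid a_{j+1},\dots,a_{j+k})\ =\ N^k. \tag{5}$$
The equality follows by summing over $a_0$, then $a_1$, and so on up to $a_{n-1}$.

The Lipschitz functions $g_\ell(x)=\inf_y\,[G(y)+\ell\, d(x,y)]$ lie between $\inf G$ and $G$. As $\ell\to\infty$, they converge to $G$ at its continuity points. By bounded convergence, some $g=g_\ell$ satisfies $\int g\,d\mu\ge\Delta(\mu)-4\varepsilon$.

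Finally, let $\nu\in\mathcal M$ and $t<\int g\,d\nu$. If $\delta$ is small, every $x\in A_{\delta,n}(\nu)$ satisfies
$$S_nG(x)\ge n\int g\,d\sigma_n(x)>nt.$$
By (5) and Markov's inequality, $m(A_{\delta,n}(\nu))\le N^ke^{-nt}$ for all large $n$. Hence $R(\nu)\ge t$, and letting $t\uparrow\int g\,d\nu$ finishes the proof. ∎

## 6. Proof of the theorem

**(B)** *1 ⇒ 2.* Suppose $\Delta(\mu)=0$. Every ball about a point $\nu\in\operatorname{supp}\tau_\mu$ has positive $\tau_\mu$-measure, so Proposition 2 gives $R(\nu)=0$. Thus $\mu_x\in\operatorname{supp}\tau_\mu\subset\mathcal P$ for $\mu$-a.e. $x$.

*2 ⇒ 3.* We have $\mu=\int\mu_x\,d\mu$ with $\mu_x\in\mathcal P_{\rm erg}$ a.e. So $\mu$ lies in every weak\* closed half-space containing $\mathcal P_{\rm erg}$, and hence in its closed convex hull.

*3 ⇒ 4.* This is immediate.

*4 ⇒ 1.* Take $g$ from Proposition 3. The inequality $\int g\,d\nu\le0$ holds on $\mathcal P$, hence on its closed convex hull, hence at $\mu$. So $0\le\Delta(\mu)\le4\varepsilon$ for every $\varepsilon>0$.

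**(A)** A measure $\nu\in\mathcal P$ is a limit of measures $\sigma_{n_i}(x_i)$ with $n_i\to\infty$. It is invariant because $|\int(g\circ f-g)\,d\sigma_n(x)|\le2\|g\|_\infty/n$ for every continuous $g$. It satisfies Pesin's formula by 4 ⇒ 1.

If $\mathcal P$ were empty, every point of $\mathcal M$ would have an open neighbourhood $U$ with $m\{x:\sigma_n(x)\in U\}\to0$. Finitely many of these cover $\mathcal M$, contradicting $m(M)=1$. So $\mathcal P$ contains a measure, and 4 ⇒ 2 applied to it gives $\mathcal P_{\rm erg}\ne\emptyset$.

**(C)** Proposition 3 with $\nu=\mu$ gives $R(\mu)\ge\Delta(\mu)$. If $\mu$ is ergodic, then $\tau_\mu$ is the point mass at $\mu$. Proposition 2 with $\nu=\mu$ and $\beta=1$ then gives $R(\mu)\le\Delta(\mu)$. ∎

**Remark.** The proof shows that (C) also holds with $\liminf$ in place of $\limsup$ in the definition of $R$. Moreover, Sections 4–6 use hyperbolicity only through Lemma 1. With Pesin's formula read as $\Delta=0$, the theorem therefore holds for any expansive homeomorphism of a compact metric space, with any continuous $\psi$ and probability $m$ satisfying Lemma 1(b).
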